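\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}

\title{A Short Proof of S\'ark\"ozy's Theorem in Finite Field Settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we give a short proof of the analogue of S\'ark\"ozy's theorem for $\F_q[x]$, in the general form due to Li and Sauermann. It states that if $F$ is a nonzero polynomial over $\F_q$ with $F(0)=0$, then a set of polynomials of degree less than $n$, no two of which differ by a value of $F$, has size $O(t^n)$ for some $t<q$. The earlier proofs follow Green in constructing a polynomial of low degree supported on the values of $F$ and applying the Croot--Lev--Pach lemma to it. We need neither step. By the binomial theorem, summing the translates of a function by values of $F$ lowers its degree, and by the AM--GM inequality, a linear map that lowers degrees has small rank. This gives the same value of $t$, and hence also the same bound for subsets of $\F_{p^n}$ with $p$ fixed.
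\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with finite field analogues of a theorem of S\'ark\"ozy \cite{S78}, found independently by Furstenberg \cite{F77}. Given a commutative ring $R$ and a polynomial $F\in R[y]$, call a set $A\subset R$ \emph{$F$-free} if no two distinct elements of $A$ have a difference of the form $F(b)$ with $b\in R$.

\begin{theorem}[S\'ark\"ozy's Theorem]\label{thm:integers}
Suppose that $F\in\Z[y]$ is nonzero and $F(0)=0$. Then every $F$-free set $A\subset\{1,\ldots,n\}$ has size $o(n)$ as $n\to\infty$.
\end{theorem}

The original case is $F(y)=y^2$; for general $F$, see \cite{KM78}. Quasipolynomial savings over the trivial bound $n$ were obtained by Green and Sawhney \cite{GS24} for squares and by Adajar et al.\ \cite{A26} in general, and power savings have recently been announced in \cite{O26a,O26b}.

Now let $q$ be a prime power, and write $P_{q,n}$ for the $q^n$-element set $\{u\in\F_q[x]:\deg u<n\}$. L\^e and Liu \cite{LL13} studied square differences in $P_{q,n}$ by the circle method. Green \cite{G17} then obtained a power saving by the polynomial method of Croot, Lev and Pach \cite{CLP17}, under the assumption that the number of roots of $F$ in $\F_q$ is coprime to $q$. Li and Sauermann removed this assumption.

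\begin{theorem}[{\cite[Theorem 1.4]{LS22}}]\label{thm:main}
For every prime power $q$ and every $k\ge1$, there are constants $0<t_{q,k}<q$ and $c_{q,k}>0$ with the following property. If $F\in\F_q[y]$ has degree $k$ and $F(0)=0$, then for all $n\ge1$, every set $A\subset P_{q,n}$ that is $F$-free in $\F_q[x]$ satisfies $|A|\le c_{q,k}\cdot(t_{q,k})^n$.
\end{theorem}

More precisely, they showed that one can take
\begin{equation}\label{eq:t}
t_{q,k}=\inf_{0<z<1}\frac{1+z+\cdots+z^{q-1}}{z^{\frac12(q-1)(1-1/(kd))}},
\qquad\text{where } d=\min\{k,\,(q-1)(1+\log_q k)\}.
\end{equation}
Their proof inserts a polynomial weight into Green's argument. The simplest previous proof that we know of is due to Bienvenu, L\^e and Wathodkar \cite{BLW26}. They noticed that one can instead apply Green's argument to $F(xy)$, whose only root in $\F_q[x]$ is $y=0$. Both proofs keep the three main steps of \cite{G17}: the construction of an auxiliary polynomial of low degree, the Croot--Lev--Pach lemma, and a tail estimate for the number of monomials of low degree.

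We prove Theorem~\ref{thm:main}, with the value (\ref{eq:t}), replacing these three steps by one binomial expansion and one application of the AM--GM inequality. The proof is self-contained. As Li and Sauermann observed, the theorem has the following consequence for finite fields of fixed characteristic.

\begin{corollary}[{\cite[Corollary 1.5]{LS22}}]\label{cor:field}
Let $q=p^n$ with $p$ prime, and suppose that $F\in\F_p[y]$ has degree $k\ge1$ and $F(0)=0$. Then every $F$-free set $A\subset\F_q$ satisfies $|A|\le c_{p,k}\cdot(t_{p,k})^n$.
\end{corollary}

\medskip
\textit{Organization}. Section 2 contains the two elementary facts that we use. Theorem~\ref{thm:main} is proved in Section 3, and Section 4 recalls how Corollary~\ref{cor:field} follows from it.

\section{Preliminary tools}

The first fact is the classical one behind the Chevalley--Warning theorem. It is also used in \cite{G17,LS22}.

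\begin{obs}\label{obs:sum}
If $Q\in\F_q[c_1,\ldots,c_m]$ has degree less than $(q-1)m$, then $\sum_{c\in\F_q^m}Q(c)=0$.
\end{obs}

\begin{proof}
We may assume that $Q$ is a monomial. Some variable then has exponent $e<q-1$, and the sum has $\sigma=\sum_{a\in\F_q}a^e$ as a factor. If $e=0$, then $\sigma=q\cdot1=0$. Otherwise there is $\lambda\in\F_q^\times$ with $\lambda^e\ne1$, and the substitution $a\mapsto\lambda a$ gives $\sigma=\lambda^e\sigma$, so again $\sigma=0$.
\end{proof}

Let $V$ be the vector space of all functions $\F_q^n\to\F_q$. The monomials $u^\alpha=u_1^{\alpha_1}\cdots u_n^{\alpha_n}$ with $\alpha\in\{0,\ldots,q-1\}^n$ span $V$, by interpolation in each variable, and they form a basis since there are $q^n$ of them. Throughout, $\alpha$ and $\beta$ lie in $\{0,\ldots,q-1\}^n$, and $|\alpha|=\alpha_1+\cdots+\alpha_n$. For a real number $s$, we say that a linear map $T\colon V\to V$ \emph{lowers degrees by $s$} if every $Tu^\alpha$ is a linear combination of monomials $u^\beta$ with $|\beta|\le|\alpha|-s$.

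\begin{lemma}\label{lem:rank}
If $T\colon V\to V$ lowers degrees by $s$, then for every $0<z<1$ we have
\[
\rank T\le\frac{(1+z+\cdots+z^{q-1})^n}{z^{((q-1)n-s)/2}}.
\]
\end{lemma}

\begin{proof}
Put $r=\rank T$ and $N=(q-1)n$. The matrix of $T$ in the monomial basis has a nonzero $r\times r$ minor, and a nonzero term of this determinant picks out $r$ nonzero entries in distinct rows and distinct columns. If such an entry lies in row $\beta$ and column $\alpha$, then $|\beta|\le|\alpha|-s$, so the AM--GM inequality gives
\[
2z^{(N-s)/2}\le 2z^{(N-|\alpha|+|\beta|)/2}\le z^{N-|\alpha|}+z^{|\beta|}.
\]
Adding these $r$ inequalities, in which no $\alpha$ and no $\beta$ is repeated, we get
\[
2r\,z^{(N-s)/2}\le\sum_\alpha z^{N-|\alpha|}+\sum_\beta z^{|\beta|}=2(1+z+\cdots+z^{q-1})^n.\qedhere
\]
\end{proof}

\section{S\'ark\"ozy's theorem in \texorpdfstring{$\F_q[x]$}{Fq[x]}}

Before proving Theorem~\ref{thm:main}, we explain what we take from earlier work. Green \cite{G17} bounds $|A|$ by the rank of the matrix whose $(u,v)$ entry counts, modulo the characteristic, the solutions $b$ of $u-v=F(b)$. We keep this idea, together with his bound $d$ for the degree of the map $b\mapsto F(b)$. We only use polynomials $b$ divisible by $x$, which is the observation of Bienvenu, L\^e and Wathodkar \cite{BLW26}.

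The difference lies in how the rank is bounded. The earlier proofs express the entries of the matrix as a polynomial in $u-v$, bound the degree of that polynomial, and split it into pieces of rank one. We never work with these entries. We regard the matrix as a sum of translation operators and apply it to a monomial, which shows directly that Lemma~\ref{lem:rank} applies. The source of the saving is still that of \cite{CLP17,EG17}, namely that most monomials have degree close to $(q-1)n/2$. Our viewpoint is related to Petrov's group ring version of the Croot--Lev--Pach method \cite{P16}, and to the bounds of Sawin and Tao \cite{ST16} for the slice rank of a tensor in terms of its support in a basis.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k=1$, then every polynomial is a value of $F$, so $|A|\le1$, while $t_{q,1}=1$. We therefore assume $k\ge2$. Identify $u_1+u_2x+\cdots+u_nx^{n-1}\in P_{q,n}$ with $(u_1,\ldots,u_n)\in\F_q^n$. Let $m=\lfloor(n-1)/k\rfloor\ge n/k-1$ and
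\[
B=\{c_1x+\cdots+c_mx^m:c_1,\ldots,c_m\in\F_q\}.
\]
Every nonzero $b\in B$ is nonconstant, so $\deg F(b)=k\deg b$ lies between $1$ and $n-1$. In particular, $F(b)$ is then a nonzero element of $P_{q,n}$. Define the linear map $T\colon V\to V$ by
\[
(Tf)(u)=\sum_{b\in B}f(u+F(b)).
\]

First, we claim that $\rank T\ge|A|$. Suppose that $f$ vanishes outside $A$, and let $u\in A$. Since $A$ is $F$-free, $u+F(b)\notin A$ for all nonzero $b\in B$. Only the term $b=0$ remains, and $(Tf)(u)=f(u)$. Hence $T$ is injective on the $|A|$-dimensional space of functions vanishing outside $A$, which proves the claim.

Next, the coordinates $\phi_1(b),\ldots,\phi_n(b)$ of $F(b)$ are given by polynomials of degree at most $d$ in $c_1,\ldots,c_m$. Indeed, if $1\le j\le k$ has base $q$ digits $j_0,j_1,\ldots$, then $b(x)^j=\prod_\ell b(x^{q^\ell})^{j_\ell}$. This is a product of $\sum_\ell j_\ell\le d$ factors, each with coefficients linear in $c_1,\ldots,c_m$.

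Now the binomial theorem gives
\begin{equation}\label{eq:binomial}
Tu^\alpha=\sum_{b\in B}\prod_{i=1}^n(u_i+\phi_i(b))^{\alpha_i}
=\sum_{\beta\le\alpha}u^\beta\sum_{b\in B}\prod_{i=1}^n\binom{\alpha_i}{\beta_i}\phi_i(b)^{\alpha_i-\beta_i},
\end{equation}
where $\beta\le\alpha$ is meant coordinatewise. The last product has degree at most $d(|\alpha|-|\beta|)$ in $c_1,\ldots,c_m$. By Observation~\ref{obs:sum}, its sum over $B$ vanishes unless $d(|\alpha|-|\beta|)\ge(q-1)m$. In other words, $T$ lowers degrees by $(q-1)m/d$. Using Lemma~\ref{lem:rank} and $m\ge n/k-1$, we conclude that for all $0<z<1$,
\[
|A|\le\rank T\le\frac{(1+z+\cdots+z^{q-1})^n}{z^{\frac12(q-1)(n-m/d)}}\le z^{-(q-1)/(2d)}\cdot h(z)^n,
\]
where $h(z)$ denotes the quotient in (\ref{eq:t}).

Finally, $h(z)\to\infty$ as $z\to0$, while $h(1)=q$ and $h'(1)=q(q-1)/(2kd)>0$. So the infimum $t_{q,k}$ is attained at some $z_0\in(0,1)$ depending only on $q$ and $k$, and $0<t_{q,k}<q$. The theorem follows with $c_{q,k}=z_0^{-(q-1)/(2d)}$.
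\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does not specify $c_{q,k}$, but for $k\ge2$ the proof in \cite{LS22} yields $2z_0^{-(k-1)/(2d)}$. Borrowing the idea of a weight from that proof, we can obtain half of this constant. Write $F(y)=y^eG(y)$ with $G(0)\ne0$, and let $(Tf)(u)=\sum_{b\in P_{q,m+1}}G(b(0))f(u+F(b))$. A nonzero $b$ with $F(b)=0$ has $G(b(0))=0$, so $\rank T\ge|A|$ as before. In (\ref{eq:binomial}) there are now $m+1\ge n/k$ variables, and the weight adds at most $k-1$ to the degree. Thus $T$ lowers degrees by $((q-1)n/k-(k-1))/d$, and Lemma~\ref{lem:rank} gives $|A|\le z_0^{-(k-1)/(2d)}\cdot(t_{q,k})^n$.
\end{remark}

\section{S\'ark\"ozy's theorem in \texorpdfstring{$\F_q$}{Fq}}

For completeness, we include the deduction of Corollary~\ref{cor:field}, following \cite{LS22}.

\begin{proof}[Proof of Corollary~\ref{cor:field}]
Choose $\theta$ with $\F_q=\F_p(\theta)$. Evaluation at $\theta$ maps $P_{p,n}$ bijectively onto $\F_q$; let $A'\subset P_{p,n}$ correspond to $A$. If distinct $u,v\in A'$ satisfied $u-v=F(b)$ with $b\in\F_p[x]$, then the distinct elements $u(\theta)$ and $v(\theta)$ of $A$ would differ by $F(b(\theta))$. Hence $A'$ is $F$-free, and Theorem~\ref{thm:main} gives $|A|=|A'|\le c_{p,k}\cdot(t_{p,k})^n$.
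\end{proof}

\begin{thebibliography}{99}

\bibitem{A26}
C.~F.~E. Adajar, R. Agrawal, M.~R. Choudhuri, C.~Y. Chuah, S. Fan, S. Hegde, A. Lott, K. Nandakumar and N.~R. Ponagandla.
Extensions of the Furstenberg--S\'ark\"ozy theorem via the arithmetic level-$d$ inequality. arXiv:2605.16216, 2026.

\bibitem{BLW26}
P.-Y. Bienvenu, T.~H. L\^e and G. Wathodkar.
A generalization of S\'ark\"ozy's theorem in function fields. arXiv:2609.12499, 2026.

\bibitem{CLP17}
E. Croot, V.~F. Lev and P.~P. Pach.
Progression-free sets in $\Z_4^n$ are exponentially small. \emph{Ann. of Math.} 185:331--337, 2017.

\bibitem{EG17}
J.~S. Ellenberg and D. Gijswijt.
On large subsets of $\F_q^n$ with no three-term arithmetic progression. \emph{Ann. of Math.} 185:339--343, 2017.

\bibitem{F77}
H. Furstenberg.
Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions. \emph{J. Analyse Math.} 31:204--256, 1977.

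\bibitem{G17}
B. Green.
S\'ark\"ozy's theorem in function fields. \emph{Q. J. Math.} 68:237--242, 2017. Corrected version: arXiv:1605.07263.

\bibitem{GS24}
B. Green and M. Sawhney.
New bounds for the Furstenberg--S\'ark\"ozy theorem. arXiv:2411.17448.

\bibitem{KM78}
T. Kamae and M. Mend\`es France.
Van der Corput's difference theorem. \emph{Israel J. Math.} 31:335--342, 1978.

\bibitem{LL13}
T.~H. L\^e and Y.-R. Liu.
On sets of polynomials whose difference set contains no squares. \emph{Acta Arith.} 161:127--143, 2013.

\bibitem{LS22}
A. Li and L. Sauermann.
S\'ark\"ozy's theorem in various finite field settings. arXiv:2212.12754, 2022.

\bibitem{O26a}
OpenAI.
A power saving for square-difference-free sets. Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem{O26b}
OpenAI.
A power saving for intersective polynomial differences with an exponent depending only on the degree. Preprint, \url{https://github.com/openai/math}, October 2026.

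\bibitem{P16}
F. Petrov.
Combinatorial results implied by many zero divisors in a group ring. arXiv:1606.03256, 2016.

\bibitem{S78}
A. S\'ark\"ozy.
On difference sets of sequences of integers. I. \emph{Acta Math. Acad. Sci. Hungar.} 31:125--149, 1978.

\bibitem{ST16}
W. Sawin and T. Tao.
Notes on the ``slice rank'' of tensors. Blog post, \emph{What's new}, 2016.

\end{thebibliography}

\end{document}
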